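\documentclass[aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Comment on the Transition Temperature of a Uniform Bose Gas:
Beyond the Scattering Length}
\medskip

A weak repulsion raises the transition temperature of a uniform Bose gas
above the ideal-gas value $T_0=(2\pi\hbar^2/mk_{\rm B})(n/\zeta)^{2/3}$.
Here $n$ is the density, and $\zeta$ without an argument means
$\zeta(3/2)$. Baym {\it et al.} \cite{Baym} showed that the shift is linear
in $x=an^{1/3}$, with $a$ the scattering length, and Schakel \cite{Schakel}
proposed the coefficient $2.83$ from a one-loop calculation. That value was
superseded by simulations of the classical field \cite{AM,KPS}. The next
term contains a logarithm \cite{HBBL}, and the most accurate formula
available, due to Arnold, Moore, and Tom\'a\v{s}ik \cite{AMT}, is
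$T_{\rm c}/T_0=\Theta(x)$ with
\begin{equation}\label{AMT}
\Theta(x)=1+c_1x+(c_2'\ln x+c_2'')x^2+O(x^3),
\end{equation}
$c_1=1.32(2)$, $c_2'=19.7518$, and $c_2''=75.7(4)$. (All our $O$ symbols
allow for logarithmic factors.) Rigorous work gives upper bounds on the
shift of order $\sqrt x$ \cite{SU,NNSS}.

Equation (\ref{AMT}) knows the potential only through $a$. Arnold and
Tom\'a\v{s}ik \cite{AT} noted, for a trapped gas, that the effective range
enters at third order and three-body scattering at fourth. The closest work
to ours is by Son, Stephanov, and Yee \cite{SSY}. Near a zero of $a$, they
obtained the tadpole corrections to the mass and to the quartic coupling
that these two interactions produce, and used them to locate a tricritical
point. The effect of the Hartree-Fock mass on $T_{\rm c}$ is older
\cite{FW}.

In this Comment we go past Eq.\ (\ref{AMT}) in two respects. First, we
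determine the entire dependence of $T_{\rm c}$ on the potential through
order $n^{4/3}$. Besides the tadpoles, this requires a three-loop term, a
vertex correction, and a contribution of the van der Waals tail, which to
our knowledge have not been calculated. Second, for small $a$, including a
zero crossing, we obtain $T_{\rm c}$ through fifth order in the range of
the interaction, with every coefficient known.

To state the result, let the potential fall off as $-C_6/r^6$, and put
$\ell^4=mC_6/\hbar^2$, with $\ell=0$ for a finite range. The phase shifts
$\delta_l$ enter through the forward amplitude
\begin{align}\label{amp}
{\cal A}(k)&=-\frac1k\sum_{l\ {\rm even}}(2l+1)\tan\delta_l\nonumber\\
&=a+vk^2-\frac{\pi}{12}\ell^4k^3+yk^4+\cdots .
\end{align}
Here $v=a^2r_e/2$, with $r_e$ the effective range, stays finite at a zero of
$a$. The $k^3$ term is the Born amplitude of the tail, whose Fourier
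transform has the nonanalytic part $-\pi^2C_6q^3/12$ (see also
\cite{Zwerger}). With a tail, $y$ contains a term proportional to
$a\ell^4\ln k$, which is below our accuracy. Let $D$ be the three-body
scattering hypervolume of Tan \cite{Tan}. Bound states, if present, are
taken to be unpopulated, and recombination is neglected. Finally, let $R$ be
a length that bounds $|a|$, $|v|^{1/3}$, $\ell$, $|D|^{1/4}$, $|y|^{1/5}$,
and the higher low-energy parameters, and put $\delta=Rn^{1/3}\ll1$. We find
\begin{align}\label{main}
\frac{T_{\rm c}}{T_0}={}&\Theta(a_*n^{1/3})+4\pi vn
-\left(c_v\,av+c_\ell\,\ell^4\right)n^{4/3}\nonumber\\
&+c_y\,yn^{5/3}+O\left[(|x|+\delta^2)\delta^4\right],\\
a_*={}&a+\left(\frac{3D}{4\pi}-14\pi av\right)n.\label{astar}
\end{align}
The function $\Theta$ is the same for all potentials and begins as in Eq.\
(\ref{AMT}). We assume $a_*n^{1/3}\gg\delta^6$, so that the transition is
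continuous. The coefficients are
\begin{align}\label{coef}
c_v&=\frac{64\pi J}{3\zeta^{7/3}}\approx167.3,\qquad
c_\ell=\frac{8\pi^2S_3}{9\zeta^{7/3}}\approx7.81,\nonumber\\
c_y&=\frac{30\pi^2\zeta(5/2)}{\zeta^{5/3}}\approx80.16,
\end{align}
where $S_3$ and $J$ are the convergent sums (\ref{Snu}) and (\ref{J}).

The derivation uses the effective-field-theory method of \cite{AMT,AT}. We
set $\hbar=k_{\rm B}T=1$ and $m=2\pi$, so that the thermal wavelength is
unity and $\epsilon_p=p^2/4\pi$. We write $\int_p=\int d^3p/(2\pi)^3$ and
$f_p=\sum_{r\ge1}z^re^{-r\epsilon_p}$ for the Bose function. Its $r$th term
is $z^rr^{-3/2}$ times a normalized Gaussian with variance $2\pi/r$ per
component.

At low energy the interaction can be replaced by a two-body vertex $U$ and a
three-body term $G|\psi|^6/6$ \cite{BHH}. In dimensional regularization $U$
equals $2{\cal A}$ for forward scattering. Its leading part is
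\begin{equation}\label{U}
U(k,k')=2a+v(k^2+k'^2),
\end{equation}
with $k$ and $k'$ the relative momenta before and after the collision.

To relate $G$ to $D$, consider three bosons in a periodic box of side $L$.
By Eq.\ (5) of \cite{Tan}, the part of their ground-state energy at order
$L^{-6}$ that is not fixed by $a$ alone is $(D+72\pi^2av)/mL^6$. We use this
to define $D$ also when there is a tail. In the effective theory the
three-body term gives $G/L^6$. Each of the three pairs has the second-order
energy $-L^{-6}\sum_{k\ne0}mU(0,k)^2/k^2$. The regularized sum
$\sum_{k\neq0}1$ equals $-1$, so the $av$ part of this energy is
$16\pi^2av/mL^6$. Hence
\begin{equation}\label{G}
mG=D+24\pi^2av,
\end{equation}
apart from a term of order $a^4$, which belongs to $\Theta$.

We next integrate out the nonzero Matsubara modes. This leaves a regular
part $P_{\rm h}(\mu)$ of the pressure and the classical action
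\begin{equation}\label{S}
S=\int d^3r\left[\frac{Z}{4\pi}|\nabla\psi|^2+\rho|\psi|^2+b|\psi|^4
+\cdots\right].
\end{equation}
The density is
\begin{equation}\label{n}
n=P_{\rm h}'(\mu)-\rho'(\mu)\langle|\psi|^2\rangle+\cdots .
\end{equation}
After $\psi$ is rescaled, the only scale at the critical point is $b/Z^2$.
Therefore $\rho_{\rm c}=O(b^2)$ and
\begin{equation}\label{soft}
\langle|\psi|^2\rangle_{\rm c}=-\frac{Cb}{Z^3},\qquad
C=\tfrac32\zeta^{4/3}c_1,
\end{equation}
where $C$ is fixed by the linear term of Eq.\ (\ref{AMT}).

The omitted operators are irrelevant at the critical point and are treated
as perturbations. By the same scaling, one with $2j$ fields, $k$ gradients,
and coefficient $\eta$ changes the critical density by
$O(\eta b^{j+k-2})$. The nonuniversal coefficient of $|\psi|^6$ is
$O(\delta^4)$ and contributes $O(b\delta^4)$. That of $(\nabla|\psi|^2)^2$
is $O(\delta^3)$ and contributes $O(b^2\delta^3)$. The higher operators, and
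the nonuniversal parts of $\rho_{\rm c}$, $Z'(\mu)$, and $b'(\mu)$,
contribute no more than this. As $b=O(|x|+\delta^4)$, all of these lie
within the error in Eq.\ (\ref{main}). Thus $c_1$ is the only
nonperturbative number needed for the nonuniversal terms.

The first-order self-energy is
\begin{equation}\label{HF}
\Sigma_1(p)=4\int_qf_q\,{\cal A}(|{\bf p}-{\bf q}|/2)+3Gn^2 .
\end{equation}
Its $v$ part is $v\int_qf_q(p^2+q^2)$. At $z=1$ we have $\int_qf_q=\zeta$
and $\int_qq^2f_q(1+f_q)=6\pi\zeta$. Apart from universal terms and terms of
order $\delta^4$, this gives
\begin{equation}\label{Z}
Z=1+4\pi\zeta v,\qquad -\rho'=1-6\pi\zeta v .
\end{equation}

The coupling $b$ follows from the one-loop potential for constant $\psi$. In
this background the squared excitation energy is
$[\epsilon_q+2U(\frac q2,\frac q2)|\psi|^2]^2-U(0,q)^2|\psi|^4$. Expanding
the potential to order $|\psi|^4$ and adding the three-body tadpole, we
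obtain
\begin{align}\label{b1}
b={}&a+\tfrac32\zeta G-\int_qU(0,q)^2\,\frac{1+2f_q}{4\epsilon_q}\nonumber\\
&-2\int_qU(\tfrac q2,\tfrac q2)^2f_q(1+f_q).
\end{align}
The zero mode need not be subtracted, because its integrals are scaleless.
The $av$ parts of the last two terms are $-8\pi\zeta av$ and
$-24\pi\zeta av$. With Eq.\ (\ref{G}), and again omitting universal
corrections,
\begin{equation}\label{b}
b=a+\zeta\left(\frac{3D}{4\pi}-14\pi av\right).
\end{equation}
The tadpole terms in Eqs.\ (\ref{Z}) and (\ref{b1}) agree with those of
\cite{SSY}. The second term of Eq.\ (\ref{n}) now becomes
\begin{equation}\label{soft2}
-\rho'\langle|\psi|^2\rangle_{\rm c}=-Cb+18\pi\zeta Cav .
\end{equation}

It remains to find $P_{\rm h}'(\mu_{\rm c})$. Consider the normal phase with
a gap $\alpha=\Sigma(0)-\mu$ in the range $b^2\ll\alpha\ll1$, where both
ordinary perturbation theory and Eq.\ (\ref{n}) apply. The only self-energy
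graph of first order in $b$ is a constant, which is absorbed in $\alpha$.
Consequently
\begin{align*}
\langle|\psi|^2\rangle&=-2Z^{-3/2}\sqrt{\pi\alpha}+O(b^2/\sqrt\alpha),\\
\rho-\rho_{\rm c}&=\alpha+O(b\sqrt\alpha)+O(b^2).
\end{align*}
Through first order in $b$, both vanish as $\alpha\to0$, and so do the
contributions of the higher operators. The terms of
$P_{\rm h}'(\mu_{\rm c})$ proportional to $v$, $\ell^4$, $y$, $D$, and $av$
are therefore the limits as $\alpha\to0$ of the corresponding corrections to
$n$ {\it at fixed gap}. The remaining nonuniversal terms are of order
$a^2v$, $a\ell^4$, $aD$, $\delta^6$, or smaller.

At first order the correction at fixed gap is
$-\int_pf_p(1+f_p)[\Sigma_1(p)-\Sigma_1(0)]$. Neither $a$ nor $G$
contributes to it. For a term $A_\nu k^\nu$ of Eq.\ (\ref{amp}), the
Gaussian moments give
\begin{align}
\Delta n&=-4\pi^{\nu/2}\,\frac{\Gamma(\frac{\nu+3}2)}{\Gamma(\frac32)}\,
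A_\nu S_\nu,\label{dn1}\\
S_\nu&=\sum_{r,s\ge1}\frac{(1/r+1/s)^{\nu/2}-s^{-\nu/2}}{r^{1/2}s^{3/2}} .
\label{Snu}
\end{align}
Expanding the numerator yields $S_2=\zeta^2$ and $S_4=3\zeta\,\zeta(5/2)$.
For $\nu=3$ we symmetrize the first term to $(r+s)^{5/2}/2(rs)^3$ and take
partial fractions at fixed $N=r+s$. With
$H^{(k)}_N=\sum_{1\le j<N}j^{-k}$, we obtain
\begin{align*}
S_3&=\sum_{N\ge1}\left[\frac{H^{(3)}_N-\zeta(3)}{N^{1/2}}
+\frac{3H^{(2)}_N}{N^{3/2}}+\frac{6H^{(1)}_N}{N^{5/2}}\right]\\
&\approx-1.449+6.716+3.100=8.367,
\end{align*}
the numbers following from the Euler-Maclaurin formula.

At order $av$, iterating Eq.\ (\ref{HF}) gives nothing. Indeed, the
self-consistent spectrum for the vertex (\ref{U}) is
$\alpha+(1+4\pi vn)\epsilon_p$, which does not contain $a$. Only the
three-loop pressure
\begin{equation}\label{P2}
P_2={\cal P}\!\!\int_{p_1p_2p_3}\!
\frac{U^2f_1f_2(1+f_3)(1+f_4)}{\epsilon_3+\epsilon_4-\epsilon_1-\epsilon_2}
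\end{equation}
contributes, where ${\bf p}_4={\bf p}_1+{\bf p}_2-{\bf p}_3$ and ${\cal P}$
denotes the principal value. The term with two Bose factors vanishes in
dimensional regularization, and the one with four vanishes by antisymmetry.
Put ${\bf A}={\bf p}_1-{\bf p}_3$ and ${\bf B}={\bf p}_2-{\bf p}_3$. The
denominator is then ${\bf A}\cdot{\bf B}/2\pi$, and
$k^2+k'^2=(A^2+B^2)/2$. The $av$ part of $P_2$ is thus
\begin{align}\label{P2b}
P_2&=16\pi av\,{\cal P}\!\!\int_{p_1p_2p_3}f_1f_2f_3\,
\frac{A^2}{{\bf A}\cdot{\bf B}}\nonumber\\
&=16\pi av\sum_{r,s,t\ge1}\frac{z^{r+s+t}}{(rst)^{3/2}}\,h(r,s,t),
\end{align}
where $h$ is a Gaussian average of $A^2/({\bf A}\cdot{\bf B})$.

This ratio is scale invariant. We may therefore give each component of
${\bf A}$ and ${\bf B}$ the variances $\sigma_A=1/r+1/t$ and
$\sigma_B=1/s+1/t$, and the covariance $c=1/t$. With
$d=\sigma_A\sigma_B-c^2$ and $u=1+\kappa\sigma_A$,
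\begin{align*}
\int_0^\infty\!d\omega\,
\big\langle e^{i\omega{\bf A}\cdot{\bf B}-\kappa A^2/2}\big\rangle
&=\int_0^\infty\!\frac{d\omega}{(u-2ic\omega+d\,\omega^2)^{3/2}}\\
&=\frac1{\sqrt u\,(\sqrt{ud}-ic)} .
\end{align*}
The imaginary part supplies the principal value. Applying
$-2\partial_\kappa$ at $\kappa=0$, we find
\begin{equation}\label{h}
h=Y(3-2XY),\quad X=\frac r{r+t},\quad Y=\frac s{s+t}.
\end{equation}

The associated self-energy is $\Sigma_2(0)=-\delta P_2/\delta f_p$ at $p=0$.
It is obtained by removing the weight of one index in Eq.\ (\ref{P2b}) and
sending that index to infinity, in each of the three possible ways. Strictly
speaking, this is the on-shell value, whereas the gap involves the static
one. Their energy arguments differ by $\alpha$, and by power counting the
two values differ by $O(av\alpha)$. This changes $n$ by $O(av\sqrt\alpha)$,
which vanishes in our limit.

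The correction to the density at fixed gap is
$\partial_\mu P_2+\Sigma_2(0)\sum_rz^rr^{-1/2}$. It is given by the sum
(\ref{P2b}) with $h$ replaced by
\begin{multline*}
r[h-h(\infty,s,t)]+s[h-h(r,\infty,t)]\\
+t[h-h(r,s,\infty)].
\end{multline*}
Since $r(1-X)=tX$ and $s(1-Y)=tY$, these three terms are $2tXY^2$,
$2tXY(1+Y)-3tY$, and $3tY-2tXY^2$. They add up to $2tXY(1+Y)$, and the
resulting sum converges at $z=1$. We obtain $\Delta n=32\pi Jav$, where
\begin{align}\label{J}
J&=\sum_{t\ge1}\frac{F(t)\,[2F(t)+tF'(t)]}{\sqrt t},\nonumber\\
F(t)&=\sum_{r\ge1}\frac1{\sqrt r\,(r+t)} .
\end{align}
The $t=1$ term is $6.103$. The asymptotic expansion
$F\sim\pi t^{-1/2}+\sum_{k\ge0}(-1)^k\zeta(\frac12-k)t^{-k-1}$ gives for the
summand
\begin{multline*}
14.8044\,t^{-3/2}-11.4696\,t^{-2}+2.1326\,t^{-5/2}\\
+0.9796\,t^{-3}-0.3036\,t^{-7/2}-0.0400\,t^{-4}+O(t^{-5}),
\end{multline*}
which is accurate to $10^{-3}$ even at $t=1$. The terms with $t\ge2$ add up
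to $17.358$, so that $J\approx23.46$.

Collecting Eqs.\ (\ref{soft2}), (\ref{dn1}), and (\ref{J}), we arrive at the
critical density
\begin{align}\label{nc}
n_{\rm c}={}&{\cal N}(b)-6\pi\zeta^2v+(32\pi J+18\pi\zeta C)\,av\nonumber\\
&+\tfrac43\pi^2S_3\,\ell^4-45\pi^2\zeta\,\zeta(\tfrac52)\,y .
\end{align}
Here ${\cal N}(b)=\zeta-Cb+\cdots$ contains all universal terms. Writing $b$
for $a$ in those beyond first order is within the stated error.

To solve for $\tau=T_{\rm c}/T_0$, we replace the left side by
$\zeta\tau^{-3/2}$ and multiply each length on the right by
$\tau^{1/2}(n/\zeta)^{1/3}$. The only product of two corrections that needs
attention is that of $\beta_1=\frac32c_1x$ and $\beta_3=6\pi vn$. The
relevant terms of Eq.\ (\ref{nc}) read
\[
\tau^{-3/2}=1-\beta_1\tau^{1/2}-\beta_3\tau^{3/2}+3\beta_1\beta_3 .
\]
With $\tau=1+\frac23(\beta_1+\beta_3)$, both sides contain
$\frac53\beta_1\beta_3$, so the product drops out of $\tau$. Each of the
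other nonuniversal terms $\Delta n$ contributes $-2\Delta n/3\zeta$, and $b$
turns into $a_*$. This establishes Eqs.\ (\ref{main})--(\ref{coef}).

The three-loop calculation passes two checks. Its $a^2$ part, evaluated with
the same Gaussian integral at $\kappa=0$, gives
\[
\Sigma_2(0)=-16a^2\sum_{s,t}\frac{z^{s+t}}{\sqrt{st}\,(s+t)}
\simeq32\pi a^2\ln\sqrt\alpha .
\]
For $\sqrt\alpha\sim a$ this yields
$c_2'=-64\pi\zeta(\frac12)/3\zeta^{5/3}$, the value in Eq.\ (\ref{AMT}).

The second check ties Eq.\ (\ref{h}) to the vertex correction. In the $av$
part of $\Sigma_2(0)$, the coefficient of
$\langle|\psi|^2\rangle=-2\sqrt{\pi\alpha}$ is $-80\pi\zeta av$. The two
iterated tadpoles with one thermal loop add $-24\pi\zeta av$ each. The total
is four times the $-32\pi\zeta av$ found from the integrals in Eq.\
(\ref{b1}), as the classical tadpole $4b\langle|\psi|^2\rangle$ requires.

We now read off the two results announced above. For $a$ of order $R$, Eq.\
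(\ref{main}) becomes
\begin{align}\label{generic}
\frac{T_{\rm c}}{T_0}={}&\Theta(x)+2\pi a^2r_e\,n
+\big[0.315(5)\,D\nonumber\\
&-112.7(4)\,a^3r_e-7.81\,\ell^4\big]n^{4/3}+O(\delta^5),
\end{align}
with the uncertainties due to $c_1$. This fixes, through fourth order, the
difference in $T_{\rm c}$ between any two gases with the same $a$. For hard
spheres, $r_e=2a/3$ and $D=1761.54\,a^4$ \cite{Tan}, so that
$T_{\rm c}/T_0=\Theta(x)+\frac43\pi x^3+480(8)x^4$. The hard-sphere curve
therefore determines all others to this order.

For $|a|\lesssim R^2n^{1/3}$, the undetermined terms of $\Theta$ are
$O(\delta^6)$. Equations (\ref{AMT}) and (\ref{main}) then give $T_{\rm c}$
explicitly through order $\delta^5$, whereas Eq.\ (\ref{AMT}) alone already
fails at order $\delta^3$. As an example, take the Lennard-Jones potential
at the zero of $a$ that precedes the first two-body bound state. With
$\ell_{\rm vdW}=\ell/2$, it has $a^2r_e=5.13\,\ell_{\rm vdW}^3$ and
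$D=86(2)\,\ell_{\rm vdW}^4$ \cite{SSY,Mestrom}. Hence
\begin{equation}
\frac{T_{\rm c}-T_0}{T_0}=32.2\,n\ell_{\rm vdW}^3
-98(1)\,(n\ell_{\rm vdW}^3)^{4/3}+O(\delta^5).
\end{equation}
The three-body force contributes $+27$ to the second coefficient and the
tail $-125$. A theory with local vertices only would give this term the
wrong sign.

We end by stating what has not been done. Like Eq.\ (\ref{AMT}), our result
is a systematic effective-field-theory expansion, not a mathematical theorem
about the many-body Hamiltonian. It takes $c_1$ and $c_2''$ from
simulations, and it does not supply the universal $x^3$ and $x^4$ terms of
$\Theta$. Those terms cancel between gases with equal $a$, and they are
negligible in the small-$a$ regime, but they would be needed for an absolute
fourth-order prediction at $a\sim R$. Retardation of the van der Waals force
and dipolar forces are not included.

\bigskip
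\noindent{\small PACS numbers: 03.75.Hh, 05.30.Jp}

\begin{thebibliography}{99}
\bibitem{Baym} G. Baym, J.-P. Blaizot, M. Holzmann, F. Lalo\"e, and
D. Vautherin, Phys. Rev. Lett. {\bf 83}, 1703 (1999).
\bibitem{Schakel} A. M. J. Schakel, Comment on ``The Transition Temperature
of the Dilute Interacting Bose Gas'' and on ``Transition Temperature of a
Uniform Bose Gas'', arXiv preprint (April 2000).
\bibitem{AM} P. Arnold and G. Moore, Phys. Rev. Lett. {\bf 87}, 120401
(2001).
\bibitem{KPS} V. A. Kashurnikov, N. V. Prokof'ev, and B. V. Svistunov,
Phys. Rev. Lett. {\bf 87}, 120402 (2001).
\bibitem{HBBL} M. Holzmann, G. Baym, J.-P. Blaizot, and F. Lalo\"e,
Phys. Rev. Lett. {\bf 87}, 120403 (2001).
\bibitem{AMT} P. Arnold, G. Moore, and B. Tom\'a\v{s}ik, Phys. Rev. A
{\bf 65}, 013606 (2001); cond-mat/0107124.
\bibitem{SU} R. Seiringer and D. Ueltschi, Phys. Rev. B {\bf 80}, 014502
(2009).
\bibitem{NNSS} P. T. Nam, T. T. Nguyen, I. Stuhl, and Y. Suhov,
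arXiv:2611.21916.
\bibitem{AT} P. Arnold and B. Tom\'a\v{s}ik, Phys. Rev. A {\bf 64}, 053609
(2001); cond-mat/0105147.
\bibitem{SSY} D. T. Son, M. Stephanov, and H.-U. Yee, arXiv:2006.01156,
Sec.\ III.
\bibitem{FW} A. L. Fetter and J. D. Walecka, {\it Quantum Theory of
Many-Particle Systems} (McGraw-Hill, New York, 1971).
\bibitem{Zwerger} W. Zwerger, arXiv:1906.01273.
\bibitem{Tan} S. Tan, Phys. Rev. A {\bf 78}, 013636 (2008);
arXiv:0709.2530.
\bibitem{BHH} E. Braaten, H.-W. Hammer, and S. Hermans, Phys. Rev. A
{\bf 63}, 063609 (2001); cond-mat/0012043.
\bibitem{Mestrom} P. M. A. Mestrom {\it et al.}, Phys. Rev. Lett.
{\bf 124}, 143401 (2020); arXiv:1912.10812.
\end{thebibliography}

\end{document}
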